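\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\ga}{\mathfrak{a}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\gsp}{\mathfrak{sp}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Tr{Tr}
\renewcommand\arraystretch{1.25}

\begin{document}

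\title[Homogeneous Chern-Einstein almost K\"ahler manifolds]{The classification of Chern-Einstein almost K\"ahler manifolds of semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all invariant Chern-Einstein almost K\"ahler structures on the homogeneous spaces $G/L$, where $G$ is a non-compact simple Lie group of classical type and $L$ is an arbitrary compact subgroup. Together with the known exceptional cases, this completes the classification for semisimple groups. We also prove that a unimodular transitive group is necessarily semisimple when the Einstein constant is not zero, so that the classification covers every compact locally homogeneous example which is not Chern-Ricci flat.
\end{abstract}

\maketitle

\section{Introduction}

An almost K\"ahler manifold $(M,\omega,J)$ is called \emph{Chern-Einstein} if the Ricci form $\rho$ of its Chern connection satisfies $\rho=\lambda\omega$ for some $\lambda\in\bR$ (see \cite{AD}, \cite{DV}). A large supply of candidates is given by the adjoint orbits $G/L=\Ad(G)t_o$ of a non-compact semisimple Lie group with compact stabilizer $L$. The canonical symplectic form of such an orbit has exactly one invariant compatible almost complex structure \cite{AP}, and the problem is to decide which orbits are Chern-Einstein.

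Alekseevsky and Podest\`a \cite{AP} solved this problem when $G$ is simple of classical type and $L$ is abelian, finding only $\mathfrak{sl}(2,\bR)$ and $\su(p+1,p)$. Orbits whose stabilizer has one-dimensional center are always Chern-Einstein; they are studied in \cite{DV}, \cite{AP}, \cite{DVG} and include the twistor spaces of hyperbolic spaces considered in \cite{FP}. Della Vedova and Gatti \cite{DVG} listed all solutions when $G$ is exceptional or has rank at most four. Later Gatti \cite{Ga} obtained formulas which test whether a given classical Vogan diagram yields a solution. The description of the solutions in arbitrary rank is left open in these papers, and in this work we provide it.

We need some terminology. Let $\gg$ be one of the simple non-compact algebras in Table \ref{T1}, and let $V$ be its standard complex representation, with its invariant Hermitian form. The element $z:=it_o$ has real eigenvalues on $V$. We denote by $z_1<\dots<z_k$ its distinct eigenvalues if $\gg=\su(p,q)$, and its distinct \emph{positive} eigenvalues otherwise. The Hermitian form is definite on the eigenspace of $z_i$; let $n_i$ be the dimension and $s_i=\pm1$ the sign of this eigenspace. For $\so(p,q)$ and $\gsp(p,q)$ we also record the dimension $n_0\geq0$ and, if $n_0>0$, the sign $s_0$ of $\ker z$. The collection of the pairs $(n_i,s_i)$ is the \emph{type} of the orbit. We always choose the Hermitian form so that $s_k=1$, and accordingly we do not assume $p\geq q$. The type is \emph{alternating} if $s_i=(-1)^{k-i}$ whenever $s_i$ is defined.

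\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}\hline
$\gg$ & $\gl$ & $\nu$\\ \hline\hline
$\su(p,q)$ & $\gs(\gu(n_1)+\dots+\gu(n_k))$ & $0$\\ \hline
$\so(p,q)$, $pq$ even & $\so(n_0)+\gu(n_1)+\dots+\gu(n_k)$ & $-1$\\ \hline
$\gsp(p,q)$ & $\gsp(n_0/2)+\gu(n_1)+\dots+\gu(n_k)$ & $1$\\ \hline
$\gsp(n,\bR)$ & $\gu(n_1)+\dots+\gu(n_k)$ & $-1$\\ \hline
$\so^*(2n)$ & $\gu(n_1)+\dots+\gu(n_k)$ \ (if $\ker z=0$) & $1$\\ \hline
\end{tabular}
\vspace{0.1cm}
\caption{The classical algebras with a compact Cartan subalgebra, the stabilizers and the constant $\nu$.}\label{T1}
\end{table}

A \emph{word} is a finite, possibly empty, sequence $(s_1,a_1),\dots,(s_k,a_k)$ of arbitrary signs $s_i$ and arbitrary positive integers $a_i$. A word and an integer $h_0$ generate integers $c_i,n_i,h_i$ by the rule
\begin{equation}\label{rec}
c_0=-\nu,\quad c_i=a_i+\max\{c_{i-1},s_ih_{i-1}\},\quad n_i=c_i-s_ih_{i-1},\quad h_i=h_{i-1}+2s_in_i.
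\end{equation}
Our main result is the following. Values of the parameters for which $\gg$ is compact or not simple are to be discarded.

\begin{theorem}\label{MT}
Let $G$ be a non-compact simple Lie group of classical type and let $M=G/L$ be an adjoint orbit with compact stabilizer. Then $M$ is Chern-Einstein, with constant $\lambda$, if and only if $\ker z=0$ in case $\gg=\so^*(2n)$ and one of the following occurs.
\begin{enumerate}
\item[i)] $\lambda=0$. The type is alternating and appears in Table \ref{T2}. The eigenvalues $z_i$ are arbitrary.

\item[ii)] $\lambda<0$. The type is alternating and
\begin{equation}\label{alt}
n_i=\tau+b_i+2\sum_{j>i}b_j\quad(1\leq i\leq k),\qquad n_0=\tau+2\sum_{j}b_j,
\end{equation}
where $\tau$ and $b_1<\dots<b_k$ are any integers as in Table \ref{T3} (the formula for $n_0$ concerns $\so(p,q)$ and $\gsp(p,q)$ only). Up to a common positive factor, $z_i=b_i-\nu$.

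\item[iii)] $\lambda>0$ and $\gg=\so(p,q)$ or $\gsp(p,q)$. The type is generated through \eqref{rec} by any non-empty word with $s_k=1$ and any integer $h_0=s_0n_0$, even in the case of $\gsp(p,q)$. Up to a common positive factor, $z_i=c_i+\nu$.

\item[iv)] $\lambda>0$ and $\gg=\su(p,q)$. Apply \eqref{rec} to any two words, of lengths $k',k''\geq0$, and any two integers $h_0',h_0''$ with $|h_0'|=|h_0''|$. Let $c',h'$ and $c'',h''$ be the last values of $c_i,h_i$ in the two recursions, and take any integer
$$N>\max\{h',\,2c'-h',\,h'',\,2c''-h''\},\qquad N\equiv h_0'\pmod 2.$$
Then $p-q=N$, and the numbers $s_in_i$ and (up to a common positive factor) $z_i$ are the two rows of
$$\begin{array}{ccccccccc}
\frac{N-h'}2& s'_{k'}n'_{k'}&\cdots& s'_1n'_1&\frac{h_0'+h_0''}2& s''_1n''_1&\cdots& s''_{k''}n''_{k''}&\frac{N-h''}2\\
-\frac{N+h'}2&-c'_{k'}&\cdots&-c'_1&0&c''_1&\cdots&c''_{k''}&\frac{N+h''}2
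\end{array}$$
where the middle column is omitted if $h_0'+h_0''=0$.
\end{enumerate}
Each type in this list is obtained from exactly one choice of the parameters.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|}\hline
$\gg$ & $\gl$ & conditions\\ \hline\hline
$\su((r+1)m,\,rm)$ & $\gs(\gu(m)+\dots+\gu(m))$, $k=2r+1$ & $r,m\geq1$\\ \hline
$\so((k+1)(m+k),\,k(m+k-1))$ & $\so(m)+\sum_{i=1}^k\gu(m+2i-1)$ & $m\geq0$, $k\geq1$\\ \hline
$\gsp\big(\frac{(k+1)(2m-k)}2,\,\frac{k(2m-k+1)}2\big)$ & $\gsp(m)+\sum_{i=1}^k\gu(2m-2i+1)$ & $1\leq k\leq m$\\ \hline
$\so^*(2k^2)$ & $\sum_{i=1}^k\gu(2k-2i+1)$ & $k\geq2$\\ \hline
\end{tabular}
\vspace{0.1cm}
\caption{The case $\lambda=0$. The $i$-th unitary summand is $\gu(n_i)$.}\label{T2}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|}\hline
$\gg$ & conditions & size of $\gg$\\ \hline\hline
$\su(p,q)$, $k\geq3$ odd & $\sum b_j=0$, $\tau>\max\{b_1,-b_k\}$ & $p-q=\tau$, $2q=(k-1)\tau+2S$\\ \hline
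$\su(p,q)$, $k$ even & $b_1<\sum b_j=-\tau<b_k$ & $p-q=\tau$, $2q=k\tau+2S$\\ \hline
$\so(p,q)$ & $b_1\geq0$, $\tau>-b_k$ & $p-q=\tau$, $q=k\tau+2S$\\ \hline
$\gsp(p,q)$ & $b_1\geq2$, $\tau>-b_k$, $\tau$ even & $2(p-q)=\tau$, $2q=k\tau+2S$\\ \hline
$\gsp(n,\bR)$ & $b_1\geq0$, $b_k>0$, $\tau=0$ & $n=\sum(2j-1)b_j$\\ \hline
$\so^*(2n)$ & $b_1\geq2$, $\tau=0$ & $n=\sum(2j-1)b_j$\\ \hline
\end{tabular}
\vspace{0.1cm}
\caption{The case $\lambda<0$. Here $S=\sum jb_j$.}\label{T3}
\end{table}

The parametrizations in ii)--iv) reflect the size of the answer: the number of solutions for $\gsp(n,\bR)$, for instance, grows faster than any power of $n$ (Example \ref{count}).

When $\lambda\neq0$, Della Vedova \cite{DV} proved that a homogeneous Chern-Einstein manifold covers a coadjoint orbit. Our second result shows that semisimplicity is then automatic for unimodular groups. For K\"ahler manifolds it is a theorem of Hano \cite{Ha}.

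\begin{theorem}\label{UT}
Let $M=G/L$ be a homogeneous almost K\"ahler manifold of a unimodular Lie group $G$. If $\rho$ is non-degenerate, then $G$ is semisimple.
\end{theorem}

\begin{corollary}\label{Cor}
Let $M=G/L$ be a homogeneous Chern-Einstein almost K\"ahler manifold with constant $\lambda$. Suppose that $G$ is semisimple, or that $G$ is unimodular and $\lambda\neq0$. Then $M$ is a product of Chern-Einstein manifolds with constant $\lambda$, each of which is one of the following:
\begin{enumerate}
\item[(a)] a K\"ahler-Einstein flag manifold of a compact simple group (only if $\lambda>0$);
\item[(b)] one of the orbits in Theorem \ref{MT};
\item[(c)] one of the orbits of exceptional groups listed in the Appendix of \cite{DVG}.
\end{enumerate}
Conversely, all these products are Chern-Einstein. The same description holds for the universal cover of a compact Chern-Einstein almost K\"ahler manifold with $\lambda\neq0$, whenever this cover is homogeneous.
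\end{corollary}

Neither assumption in the second alternative can be removed, as shown by the non-symmetric homogeneous bounded domains and by the almost K\"ahler two-step nilmanifolds, which are all Chern-Ricci flat \cite{Ve}.

Finally we ask which signs of $\lambda$ occur for a given classical group. For $\lambda=0$ the answer is Table \ref{T2}, and for $\lambda<0$ it is Proposition \ref{negex}. For $\lambda>0$ there is a threshold of order $(p-q)^{3/2}$.

\begin{theorem}\label{ET}
Let $\gg$ be $\su(p,q)$, $\so(p,q)$ with $pq$ even, or $\gsp(p,q)$, where $p\geq q\geq1$. Let $w_j$ be $2j^2$, $2j(j+1)$ or $j(j-1)$ respectively, and put
$$N=p-q,\qquad Q(N)=\sum_{j\geq1}\max\{N-w_j,0\}.$$
\begin{enumerate}
\item[i)] If $\gg$ has a Chern-Einstein orbit with $\lambda>0$, then $q\leq Q(N)$. Such an orbit exists if $q=Q(N)$.
\item[ii)] If $N$ is large enough and $q\leq Q(N)-4N$, such an orbit exists unless $\gg=\so(p,q)$ with $p$ odd and $q\in\{2,4\}$, in which case there is none.
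\end{enumerate}
\end{theorem}

In section 2 we prove Theorem \ref{UT} and recall the form of the equation for semisimple groups. In section 3 we rewrite it, for all classical algebras at once, as a monotonicity condition on a path in $\mathbb Z$. Section 4 contains the proof of the main Theorem and section 5 that of Theorem \ref{ET}.

\medskip
{\bf Notation.} In a homogeneous space $G/L$ the group $G$ is connected and acts almost effectively, and $L$ is compact. Gothic letters denote Lie algebras and $B$ is the Killing form.

\section{Homogeneous almost K\"ahler manifolds of unimodular Lie groups}

Let $M=G/L$ be a homogeneous almost K\"ahler manifold of dimension $2d$. The Chern connection is invariant, so it is given by an $\Ad(L)$-equivariant Nomizu map $\Lambda:\gg\to\mathrm{End}(\gg/\gl)$, whose values commute with $J$. Its curvature is $R_{XY}=[\Lambda_X,\Lambda_Y]-\Lambda_{[X,Y]}$ for $X,Y\in\gg$. Since $\Tr J[\Lambda_X,\Lambda_Y]=0$, the pull-back to $G$ of the Ricci form $\rho(X,Y)=\Tr JR_{XY}$ is
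\begin{equation}\label{psi}
\rho(X,Y)=-\psi([X,Y])=d\psi(X,Y),\qquad \psi(X):=\Tr J\Lambda_X,
\end{equation}
and $\psi\in\gg^*$ is $\Ad(L)$-invariant (compare \cite{AP}, \cite{DV}). The next argument is a relative version of the classical proof that a unimodular Lie algebra has no exact symplectic form (see \cite{LM}).

\begin{proof}[Proof of Theorem \ref{UT}]
We first show that every invariant $(2d-1)$-form on $M$ is closed. Such a form equals $\iota_\xi\omega^d$ for an invariant vector field $\xi$, and $\xi$ is represented by an $\Ad(L)$-fixed element $X\in\gg$. The flow $gL\mapsto g\exp(tX)L$ of $\xi$ multiplies $\omega^d$ by the determinant of $\Ad(\exp(-tX))$ on $\gg/\gl$. This determinant is $1$, because $\ad X$ is traceless on $\gg$ and vanishes on $\gl$. Hence $d\iota_\xi\omega^d=0$.

Suppose now that $\gg$ has an abelian ideal $\ga\neq0$. If $X\in\ga\cap\gl$, then $\ad X$ is both nilpotent and semisimple. So $X$ is central and acts trivially on $M$, which forces $X=0$. We can therefore choose an $\Ad(L)$-invariant complement $\gm$ of $\gl$ containing $\ga$. Write $\psi=\psi_0+\beta$ with $\psi_0|_\gm=0$ and $\beta|_\gl=0$. Then $\beta$ is an invariant $1$-form on $M$, and by \eqref{psi} the closed invariant $2$-form $\rho_0:=\rho-d\beta$ pulls back to $d\psi_0$. As $[\ga,\gg]\subseteq\ga\subseteq\ker\psi_0$, the subspace $\ga$ lies in the kernel of $\rho_0$, and $\rho_0^d=0$. It follows that
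$$\rho^d=\rho^d-\rho_0^d=d\Big(\beta\wedge\sum_{j=0}^{d-1}\rho^j\wedge\rho_0^{d-1-j}\Big)=0,$$
contradicting the non-degeneracy of $\rho$.
\end{proof}

Let now $G$ be semisimple. We recall the following facts from \cite[\S\S2--4]{AP} (see also \cite[\S\S2--4]{DVG}). The manifold $(M,\omega)$ is the adjoint orbit of an element $t_o$ with centralizer $\gl$, the invariant compatible $J$ is unique, and $M$ is the almost K\"ahler product of orbits of the simple factors of $G$. A maximal abelian subalgebra $\gt\subseteq\gl$ is a Cartan subalgebra of $\gg$ and contains $t_o$. Put $z=it_o$, and let $\varepsilon_\alpha=1$ for compact roots and $\varepsilon_\alpha=-1$ for non-compact roots. The compactness of $\gl$ means that no non-compact root vanishes on $z$. The equation $\rho=\lambda\omega$ is equivalent to
\begin{equation}\label{equat}
\delta(z)=\lambda B(z,\cdot),\qquad\text{where}\quad\delta(z):=2\sum_{\alpha(z)>0}\varepsilon_\alpha\,\alpha .
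\end{equation}

\begin{proof}[Proof of Corollary \ref{Cor}, assuming Theorem \ref{MT}]
By Theorem \ref{UT} the group $G$ is semisimple in both cases, and \eqref{equat} splits along its simple factors. For a compact factor the structure is K\"ahler, and we obtain the K\"ahler-Einstein flag manifolds, which have $\lambda>0$ (see \cite{BFR}). A non-compact factor has a compact Cartan subalgebra, so it is either exceptional or in Table \ref{T1}. All solutions of \eqref{equat} for the exceptional algebras are listed in \cite{DVG}. For the last assertion, the automorphism group of the universal cover is a Lie group which acts properly and contains the deck group as a cocompact lattice. Hence its identity component is unimodular, and it is transitive with compact isotropy.
\end{proof}

\section{The Chern-Einstein equation for classical Lie algebras}

Let $\gg$ be as in Table \ref{T1}. The weights of $V$ are $\e_a$ if $\gg=\su(p,q)$, and $\pm\e_a$ otherwise, together with $0$ in type $B$. We put $\zeta_a:=\e_a(z)$ and, if $\gg\neq\su(p,q)$, we label the weights so that $\zeta_a\geq0$. Let $\sigma_a$ be the sign of the Hermitian form on the weight space of $\e_a$. The weight space of $-\e_a$ has sign $\sigma_a$ for $\so(p,q)$, $\gsp(p,q)$, and sign $-\sigma_a$ for $\gsp(n,\bR)$, $\so^*(2n)$. We let $\sigma_*$ be the sign of the zero weight space in type $B$, and $\sigma_*=0$ in the other types. The Cartan involution is conjugation by the diagonal matrix of these signs. Therefore $\varepsilon_{\e_a-\e_b}=\sigma_a\sigma_b$ in all cases, and for those of the remaining roots which exist we have
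$$\begin{array}{lll}
\varepsilon_{\e_a+\e_b}=\sigma_a\sigma_b,\quad \varepsilon_{2\e_a}=1,&\varepsilon_{\e_a}=\sigma_a\sigma_*&\quad\text{for }\so(p,q),\ \gsp(p,q),\\
\varepsilon_{\e_a+\e_b}=-\sigma_a\sigma_b,\quad \varepsilon_{2\e_a}=-1&&\quad\text{for }\gsp(n,\bR),\ \so^*(2n).
\end{array}$$
Thus $\gl$ is compact if and only if all eigenspaces of $z$ are definite, with the one exception that for $\so^*(2n)$ a single coordinate $\zeta_a$ may vanish. For $\gsp(n,\bR)$ this forces $\ker z=0$. The signs $\sigma_a$ can be prescribed freely, so every type occurs (with $n_0$ even for $\gsp(p,q)$). Apart from the exception just mentioned, the type and the $z_i$ determine the pair $(\gg,z)$ up to isomorphism.

We attach to a type the \emph{heights} $h_0,\dots,h_k$, which are the integers defined by $h_i=h_{i-1}+2s_in_i$ and by the normalization
\begin{equation}\label{norm}
\begin{array}{ll}
h_0=-h_k&\quad\text{for }\su(p,q),\\
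h_0=s_0n_0&\quad\text{for }\so(p,q),\ \gsp(p,q),\\
h_k=0&\quad\text{for }\gsp(n,\bR),\ \so^*(2n).
\end{array}
\end{equation}
Note that $h_k=p-q$ for $\su(p,q)$ and $\so(p,q)$, while $h_k=2(p-q)$ for $\gsp(p,q)$. The \emph{slopes} of the type are the integers $c_i:=\frac12s_i(h_{i-1}+h_i)$, $1\leq i\leq k$. They satisfy
\begin{equation}\label{basic}
s_ih_{i-1}=c_i-n_i,\qquad s_ih_i=c_i+n_i,\qquad 4n_ic_i=h_i^2-h_{i-1}^2 .
\end{equation}
The form $\delta(z)$ was computed in \cite{AP} for regular $z$, and in \cite{Ga}, type by type, in the basis of fundamental weights. In terms of the slopes there is a single formula.

\begin{lemma}\label{L1}
If $\zeta_a=z_i$, the coefficient of $\e_a$ in $\frac12\delta(z)$ is $c_i+\nu$. If $\zeta_a=0$, this coefficient is $0$ for $\so(p,q)$ and $\gsp(p,q)$, and $\sigma_ah_0$ for $\so^*(2n)$.
\end{lemma}

\begin{proof}
For $\su(p,q)$, each pair with $\zeta_a>\zeta_b$ contributes $\sigma_a\sigma_b(\e_a-\e_b)$. The coefficient is therefore $s_i(\sum_{j<i}s_jn_j-\sum_{j>i}s_jn_j)$. This is $c_i$, because $h_i=\sum_{j\leq i}s_jn_j-\sum_{j>i}s_jn_j$.

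For $\so(p,q)$ and $\gsp(p,q)$, the two roots $\e_a\pm\e_b$ with $\zeta_a>\zeta_b$ contribute $2\sigma_a\sigma_b\e_a$, and the root $\e_a+\e_b$ with $\zeta_a=\zeta_b>0$ contributes $\e_a+\e_b$. For $\zeta_a>0$ there is also the term $\sigma_a\sigma_*\e_a$ in type $B$ and the term $2\e_a$ in type $C$. Since $s_0n_0=\sigma_*+2\sum_{\zeta_b=0}\sigma_b$, the coefficient for $\zeta_a=z_i$ is $s_ih_{i-1}+n_i+\nu=c_i+\nu$. Nothing is contributed to the vanishing coordinates.

For $\gsp(n,\bR)$ and $\so^*(2n)$, the two roots $\e_b\pm\e_a$ with $\zeta_b>\zeta_a$ contribute $-2\sigma_a\sigma_b\e_a$, and the root $\e_a+\e_b$ with $\zeta_a=\zeta_b>0$ contributes $-\e_a-\e_b$. In type $C$ there is also the term $-2\e_a$. Since $h_i=-2\sum_{j>i}s_jn_j$, the coefficient is $s_ih_i-n_i+\nu=c_i+\nu$ for $\zeta_a=z_i$, and $\sigma_ah_0$ for $\zeta_a=0$.
\end{proof}

\begin{proposition}\label{P1}
The orbit of $z$ is Chern-Einstein if and only if $\ker z=0$ in case $\gg=\so^*(2n)$ and
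\begin{equation}\label{eq}
c_i+\nu=\mu z_i,\qquad i=1,\dots,k,
\end{equation}
for some $\mu\in\bR$. The constants $\mu$ and $\lambda$ have the same sign. For $\gsp(n,\bR)$ and $\so^*(2n)$ we always have $\lambda\leq0$.
\end{proposition}

\begin{proof}
The form $B(z,\cdot)$ is a positive multiple of $\sum\zeta_a\e_a$. For $\su(p,q)$, where $\sum\e_a=0$, both $\sum n_iz_i$ and $\sum n_ic_i$ vanish, the latter by \eqref{norm} and \eqref{basic}. So in all cases \eqref{equat} can be read coefficient by coefficient, and Lemma \ref{L1} gives \eqref{eq}. For $\gsp(n,\bR)$ and $\so^*(2n)$ we have $c_k=-n_k$, hence $\mu\leq0$. For $\so^*(2n)$ this implies $c_1\leq-1$ and $s_1h_0=c_1-n_1<0$. Thus $h_0\neq0$, and a vanishing coordinate $\zeta_a$ would contradict \eqref{equat}.
\end{proof}

Consequently a type carries a solution with $\lambda>0$ exactly when the slopes are strictly increasing and, for $\gg\neq\su(p,q)$, $c_1+\nu>0$. The case $\lambda<0$ is obtained by reversing these inequalities. In both cases \eqref{eq} determines $z$ up to a positive factor. If all the slopes equal $-\nu$, then every $z$ of the given type is a solution with $\lambda=0$.

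\section{Chern-Einstein orbits of classical groups}

\subsection{Alternating types}
The first lemma explains why $\lambda\leq0$ is the more rigid case; compare \cite[\S4]{DVG}.

\begin{lemma}\label{L2}
If the orbit is Chern-Einstein with $\lambda\leq0$, then its type is alternating.
\end{lemma}

\begin{proof}
If $s_i=s_{i+1}$ with $i\geq1$, then \eqref{basic} gives $c_{i+1}-c_i=n_i+n_{i+1}>0$, which contradicts \eqref{eq}. For $\so(p,q)$ and $\gsp(p,q)$ we also have $c_1\leq-\nu\leq n_1$, so that $s_1s_0n_0=c_1-n_1\leq0$.
\end{proof}

\begin{lemma}\label{L3}
The assignment $\tau=h_k$, $b_i=-c_i$ is a bijection from the alternating types onto the tuples of integers $(\tau,b_1,\dots,b_k)$ such that the numbers $n_1,\dots,n_k$ in \eqref{alt} are positive and
\begin{enumerate}
\item[(a)] for $\su(p,q)$: $\sum b_j=0$ if $k$ is odd, and $\sum b_j=-\tau$ if $k$ is even;
\item[(b)] for $\so(p,q)$ and $\gsp(p,q)$: the number $n_0$ in \eqref{alt} is non-negative, and $\tau$ is even for $\gsp(p,q)$;
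\item[(c)] for $\gsp(n,\bR)$ and $\so^*(2n)$: $\tau=0$.
\end{enumerate}
The inverse map is given by \eqref{alt}, and the formulas in the last column of Table \ref{T3} hold for every alternating type.
\end{lemma}

\begin{proof}
Put $\tilde h_i=(-1)^{k-i}h_i$. For an alternating type, \eqref{basic} reads $\tilde h_i=n_i-b_i$ and $\tilde h_{i-1}=n_i+b_i$. Hence
$$\tilde h_i=\tau+2\sum_{j>i}b_j,\qquad n_i=\tilde h_i+b_i .$$
The normalization \eqref{norm} becomes $\tilde h_0=(-1)^{k-1}\tau$, $\tilde h_0=n_0$ or $\tau=0$ in the three cases. This gives \eqref{alt} and (a)--(c). Conversely, given such a tuple, define a type by \eqref{alt} with alternating signs and define $\tilde h_i$ by the last display. The numbers $(-1)^{k-i}\tilde h_i$ satisfy the recursion and the normalization of the heights, so the type has $h_k=\tau$ and slopes $-b_i$. The size of $\gg$ follows from $h_k=\tau$ and $\sum_{i\geq1}n_i=k\tau+\sum(2j-1)b_j$.
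\end{proof}

\subsection{Proof of the main Theorem in case $\lambda=0$}
By Proposition \ref{P1} and Lemma \ref{L2}, the solutions are the alternating types with $b_i=\nu$ for all $i$. For these, \eqref{alt} becomes
$$n_i=\tau+(2k-2i+1)\nu,\qquad n_0=\tau+2k\nu .$$
We apply Lemma \ref{L3} to each algebra.

For $\su(p,q)$ all the $n_i$ equal $m:=\tau>0$. By (a), $k$ is odd, and $k\geq3$ because $z\neq0$ is traceless.

For $\so(p,q)$ the only condition is $m:=n_0=\tau-2k\geq0$. Then $n_i=m+2i-1$, $q=k\tau-k(k+1)=k(m+k-1)$ and $p=q+m+2k$.

For $\gsp(p,q)$ we write $n_0=2m$. Then $n_i=2m-2i+1$, and these numbers are positive if and only if $k\leq m$. Moreover $2q=k(2m-k+1)$ and $p=q+m-k$.

For $\gsp(n,\bR)$ we get $n_k=-1$, so there is no solution. For $\so^*(2n)$ we get $n_i=2k-2i+1$ and $n=k^2$. This is Table \ref{T2}.

\subsection{Proof of the main Theorem in case $\lambda<0$}
Now the solutions are the alternating types with $b_1<\dots<b_k$ and, if $\gg\neq\su(p,q)$, $b_1>\nu$. By \eqref{eq}, $z_i$ is a positive multiple of $b_i-\nu$. It remains to express the positivity conditions of Lemma \ref{L3}. We have
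\begin{equation}\label{diff}
n_i-n_{i+1}=b_i+b_{i+1}\quad(i\geq1),\qquad n_0-n_1=b_1 .
\end{equation}
If $\gg\neq\su(p,q)$, all the $b_i$ are non-negative. The sequence $n_i$ is then non-increasing and the only condition is $n_k=\tau+b_k>0$. If $\gg=\su(p,q)$, the sequence $n_1,\dots,n_k$ is concave by \eqref{diff}, so it is positive if and only if $n_1>0$ and $n_k>0$. By (a) we have $n_1=(-1)^{k-1}\tau-b_1$. These are the conditions in Table \ref{T3}.

\subsection{Proof of the main Theorem in case $\lambda>0$}
By Proposition \ref{P1} only $\so(p,q)$, $\gsp(p,q)$ and $\su(p,q)$ can occur. Any integer $h_0$ and any sequence of pairs $(n_i,s_i)_{1\leq i\leq k}$ with $n_i>0$ have heights and slopes, defined as in section 3 but ignoring \eqref{norm}.

\begin{lemma}\label{L4}
For a fixed $h_0$, the rule \eqref{rec} is a bijection from the words onto the sequences $(n_i,s_i)$ whose slopes satisfy $-\nu<c_1<\dots<c_k$. The numbers $h_i,c_i$ in \eqref{rec} are the heights and the slopes.
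\end{lemma}

\begin{proof}
Put $c_0=-\nu$ and suppose that the first $i-1$ pairs and the sign $s_i$ have been chosen. By \eqref{basic}, the choice of $n_i$ is equivalent to that of $c_i=n_i+s_ih_{i-1}$. The two conditions $n_i>0$ and $c_i>c_{i-1}$ say exactly that $a_i:=c_i-\max\{c_{i-1},s_ih_{i-1}\}$ is a positive integer.
\end{proof}

For $\so(p,q)$ and $\gsp(p,q)$ the normalization \eqref{norm} only says that $h_0$ encodes the kernel of $z$. So Lemma \ref{L4} and Proposition \ref{P1} prove iii).

Let $\gg=\su(p,q)$ and consider a type with increasing slopes. Since $k\geq2$ and $\sum n_ic_i=0$, we have $c_1<0<c_k$. Then $N:=h_k=c_k+n_k>0$. Moreover $s_1h_0=c_1-n_1<0$ and $h_0=-N$, so that
\begin{equation}\label{ends}
s_1=s_k=1 .
\end{equation}
Let $u$ be the number of negative slopes and $v\in\{u,u+1\}$ the number of non-positive ones. We cut the sequence of heights into the two sequences
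$$-h_u,\,-h_{u-1},\,\dots,\,-h_1\qquad\text{and}\qquad h_v,\,h_{v+1},\,\dots,\,h_{k-1}.$$
The first consists of the heights of the pairs $(n_u,s_u),\dots,(n_2,s_2)$, with slopes $-c_u,\dots,-c_2$. The second consists of the heights of the pairs $(n_{v+1},s_{v+1}),\dots,(n_{k-1},s_{k-1})$, with slopes $c_{v+1},\dots,c_{k-1}$. In both sequences the slopes are positive and increasing. By Lemma \ref{L4} they come from two uniquely determined words, with initial values $h_0'=-h_u$ and $h_0''=h_v$.

If $v=u$, then $h_0'+h_0''=0$. If $v=u+1$, then $c_v=0$ gives $h_0'=h_0''=s_vn_v\neq0$. The final heights are $h'=-h_1$ and $h''=h_{k-1}$, so \eqref{ends} yields
$$n_1=\frac{N-h'}2,\quad c_1=-\frac{N+h'}2,\qquad n_k=\frac{N-h''}2,\quad c_k=\frac{N+h''}2 .$$
The conditions which remain are that $n_1,n_k$ be positive integers and that $-c_1>c'$, $c_k>c''$; here $c'$ or $c''$ is $0$ when the corresponding word is empty. These are the conditions on $N$ in iv).

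Conversely, given the data in iv), the type displayed there has heights
$$-N,\ -h'_{k'},\dots,-h'_0,\ h''_0,\dots,h''_{k''},\ N,$$
where $-h_0'$ and $h_0''$ count as one term if they are equal. Its slopes are the entries of the second row, which are increasing. The two constructions are inverse to each other, and the proof of Theorem \ref{MT} is complete.\qed

\begin{remark}
An isomorphism between two algebras of Table \ref{T1} preserves the standard representation, and hence the type, up to the duality $z\mapsto-z$ of $\su(p,q)$, the isomorphisms in low rank and triality. So these are the only sources of repetitions among the pairs $(\gg,z)$ in Theorem \ref{MT}. For instance, Table \ref{T2} contains the stabilizer $\gu(1)+\gu(3)$ both for $\so(6,2)$ and for $\so^*(8)$.
\end{remark}

\subsection{Examples}
The first row of Table \ref{T2} with $m=1$ is the family of \cite{AP}. The second and third rows with $k=1$ are the Chern-Ricci flat members of the families in \cite{DV}, \cite{DVG}.

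\begin{example}
Further Chern-Ricci flat pairs $(\gg,\gl)$ are
$$(\so(9,4),\gu(2)+\gu(4)),\quad(\gsp(3,3),\gsp(2)+\gu(3)+\gu(1)),\quad(\so^*(18),\gu(5)+\gu(3)+\gu(1)).$$
For $\nu=-1$, $h_0=0$ and the word $(-1,1),(1,1)$, the rule \eqref{rec} gives $(c_1,n_1)=(2,2)$ and $(c_2,n_2)=(3,7)$. This is a solution with $\lambda>0$ for $\gg=\so(14,4)$ and $\gl=\gu(2)+\gu(7)$, with $z_2=2z_1$.
\end{example}

\begin{example}\label{count}
Up to isomorphism and scaling, the Chern-Einstein orbits of $\gsp(n,\bR)$ correspond to the representations
$$n=b_1+3b_2+\dots+(2k-1)b_k,\qquad 0\leq b_1<\dots<b_k .$$
Suppose $k\geq2$ and $n\geq4k^3$. Choose $b_2<\dots<b_{k-1}$ freely in $\{2k,\dots,4k-1\}$, and then $b_1\in\{0,\dots,2k-2\}$ so that the equation has an integer solution $b_k$. Since $(2k-1)b_k\geq n-4k(k-1)^2\geq4k(2k-1)$, we have $b_k>b_{k-1}$. So there are at least $\binom{2k}{k-2}\geq2^{k-2}$ solutions.
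\end{example}

\section{The sign of the Einstein constant for a given group}

\begin{proposition}\label{negex}
Every algebra in Table \ref{T1} has a Chern-Einstein orbit with $\lambda<0$, except for those isomorphic to $\so(p,q)$ with $q$ odd and $p>2q$ even, which have none.
\end{proposition}

\begin{proof}
For $\su(p,q)$, $\gsp(n,\bR)$ and $\so^*(2n)$ we can take the Hermitian symmetric space. For $k=1$, Table \ref{T3} gives $\so(2n_1,n_0)$ for all $1\leq n_1\leq n_0$, and $\gsp(n_1,m)$ for all $1\leq n_1\leq2m-2$. This leaves only the stated exceptions, which include $\gsp(1,1)\cong\so(4,1)$. Consider a solution with $\lambda<0$ for an orthogonal algebra with an odd index $q$ and an even index $p$. The kernel of $z$ has the sign counted by $q$, and by \eqref{diff} we get $p=2(n_1+n_3+\cdots)\leq2(n_0+n_2+\cdots)\leq2q$.
\end{proof}

From now on $\gg$, $N$ and $w_j$ are as in Theorem \ref{ET}. If $\lambda>0$, then $h_k=c_k+n_k>0$, so the assumption $p\geq q$ agrees with our normalization $s_k=1$.

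\begin{lemma}\label{L5}
The algebra $\gg$ has a Chern-Einstein orbit with $\lambda>0$ if and only if there are integers $c_1<\dots<c_k$ satisfying the following conditions.
\begin{enumerate}
\item[(a)] For $\su(p,q)$: $k=2r+1\geq3$, $\sum c_j=0$, $q=rN-\sum jc_j$, and $n_i:=N-c_i-2\sum_{j>i}c_j>0$ for all $i$.
\item[(b)] For $\so(p,q)$: $c_1\geq2$, $q=kN-2\sum jc_j$, and $n_0:=N-2\sum c_j\geq0$.
\item[(c)] For $\gsp(p,q)$: $c_1\geq0$, $q=kN-\sum jc_j$, $n_0:=2N-2\sum c_j\geq0$, and $n_0+c_1>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a type which carries a solution with $\lambda>0$. If $s_i=s_{i+1}$ with $i\geq1$, we merge the two eigenspaces. This deletes the height $h_i$ and, by \eqref{basic}, replaces $c_i,c_{i+1}$ by their mean with weights $n_i,n_{i+1}$. If $n_0>0$ and $s_0=s_1$, then $k\geq2$ because $\gg$ is non-compact, and we absorb the eigenspaces of $\pm z_1$ into the kernel. This deletes $h_0$ and $c_1$. Both operations preserve $\gg$ and the inequalities between the slopes, so we finally reach an alternating type with $\lambda>0$. For $\su(p,q)$ it has $k$ odd by \eqref{ends}. The claim now follows from Lemma \ref{L3} with $b_i=-c_i$, noting that $n_i=n_0+c_i+2\sum_{j<i}c_j$ in the cases (b) and (c).
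\end{proof}

\begin{proof}[Proof of Theorem \ref{ET}]
We put $r=k$ in the cases (b) and (c) of Lemma \ref{L5}, and we define $\theta=2$ in case (b) and $\theta=1$ otherwise. We write
$$c_j=j-r-1+e_j,\qquad c_j=j+1+e_j,\qquad c_j=j-1+e_j$$
in the three cases respectively. The integers $e_j$ are non-decreasing, with $\sum e_j=0$ in (a) and $e_1\geq0$ in (b), (c). All the tails $\sum_{j>i}e_j$ are thus non-negative, and so is $\Delta:=\sum je_j$. The equation for $q$ becomes
\begin{equation}\label{qF}
q=F(r)-\theta\Delta,\qquad F(r):=\sum_{j=1}^r(N-w_j).
\end{equation}
In particular $q\leq Q(N)$.

For the existence statements, let $x,y\geq0$ be integers and $\ell=2x+y$. We choose
$$e=(-\ell,0,\dots,0,x,x+y)\ \text{ in (a)},\qquad e=(0,\dots,0,x,x+y)\ \text{ in (b), (c)},$$
where $x=0$ and $e=(y)$ if $k=1$. Then $\Delta=(2\kappa-1)x+\kappa y$, where $\kappa=2r$ in (a) and $\kappa=r$ in (b), (c). In case (a) every tail $\sum_{j>i}c_j$ is at most $\frac12r(r+1)+\ell$, and $n_i$ is $N$ minus the sum of two tails. In the other cases $n_0$ is computed directly. So the inequalities of Lemma \ref{L5} hold provided that, respectively,
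\begin{equation}\label{suff}
r(r+1)+2\ell<N,\qquad r(r+3)+2\ell\leq N,\qquad \tfrac12r(r-1)+\ell<N .
\end{equation}
Let $r_0$ be the number of indices with $w_j<N$, so that $F(r_0)=Q(N)$. If $q=Q(N)$, then $r_0\geq1$, and \eqref{suff} holds for $r=r_0$ and $\ell=0$. This proves i).

Let now $N$ be large and $q\leq Q(N)-4N$. Take the least $r\in\{1,\dots,r_0\}$ such that
$$F(r)\equiv q\pmod\theta,\qquad F(r)-q\geq2\theta(\kappa-1)^2 .$$
Such an $r$ exists. In (a) and (c) we can take $r_0$, since $2(\kappa-1)^2<4N$. In (b) we have $F(r)\equiv rN\pmod 2$, and $q$ is even if $N$ is even. Hence one of $r_0-1,r_0$ has the right parity, and it satisfies $F(r)\geq Q(N)-N$ and $4(\kappa-1)^2<2N$.

Define $\Delta$ by \eqref{qF} and choose $0\leq x<\kappa$ with $x\equiv-\Delta\pmod\kappa$. The integer $y=(\Delta-(2\kappa-1)x)/\kappa$ is greater than $-1$, because $\Delta\geq2(\kappa-1)^2$. So $y\geq0$, and $\ell=(\Delta+x)/\kappa$. It remains to check the inequalities of Lemma \ref{L5}.

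\medskip
{\bf Case $r>\theta$.} By minimality $F(r-\theta)-q<2\theta\kappa^2$, and $F(r)-F(r-\theta)\leq\theta N$. Hence $\Delta<N+2\kappa^2$ and $\ell<N/\kappa+2\kappa+1$. The left-hand sides of \eqref{suff} are then less than
$$r^2+9r+2+\frac Nr,\qquad r^2+7r+2+\frac{2N}r,\qquad\frac{r^2+3r+2}2+\frac Nr$$
respectively. These are convex functions of $r$. At $r=\theta+1$ and at $r=r_0$ they are at most $\frac23N+O(\sqrt N)$, so \eqref{suff} holds when $N$ is large.

\medskip
{\bf Case $r=1$.} In (a) we have $n_2=q$, $n_1=q+c_3$ and $n_3=q-c_1$, which are all positive. In (b) and (c) we have $n_0=q$ and $n_0=2q$.

\medskip
{\bf Case $r=\theta=2$.} Here $q=2N-16-2\Delta$ is even and $n_0=N-10-2\ell=\frac q2-2-x$ with $x\leq1$. So $n_0\geq0$ if $q\geq6$. If $q\in\{2,4\}$, then $N$ is odd, since otherwise we would have chosen $r=1$. Thus $p$ is odd, and we are in the excluded case.

\medskip
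Finally, suppose that $\so(p,q)$ with $p$ odd has a solution with $\lambda>0$. Then $n_0$ is odd and $s_0=1$. For the first index $i$ with $s_i=-1$ we have $h_{i-1}\geq1$ and $c_i\geq2$. Therefore $n_i=c_i+h_{i-1}\geq3$ and $q\geq6$.
\end{proof}

\begin{remark}
In the range $Q(N)-4N<q<Q(N)$ existence is decided by Lemma \ref{L5}, and gaps do occur. For $\su(p,q)$ with $N=5$, equation \eqref{qF} forces $r=1$ and $q=3-\Delta$, where $\Delta=e_3-e_1$ cannot equal $1$. So $\su(6,1)$ and $\su(8,3)$ have Chern-Einstein orbits with $\lambda>0$, while $\su(7,2)$ has none.
\end{remark}

\end{document}
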